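\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Comp}{{\mathbb C}}
\newcommand{\Int}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bo}{{\boldsymbol\omega}}

\title{Amplitude bounds and a uniformly convergent path series for the wave equation at arbitrary impedance contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave of bounded variation in a one-dimensional medium is shown to remain bounded for all time, by a constant that depends on the medium only through the total variation of the logarithm of the impedance. Estimates that add up the reflections in absolute value break down once this variation exceeds $\pi$. The present estimate has no threshold. It controls the quadratic variation of the solution, and the exponent two is best possible. We extend it to symmetric hyperbolic systems and deduce that the series over paths with a given number of turning points, summed with explicit weights, converges geometrically and uniformly in space and time at every contrast. The main tool is a substitute for Wiener's lemma that is valid for all finite measures. We also show that Green's coefficient does not bound the transmitted wave, even when the impedance is smooth and monotone.
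\end{abstract}

\section{Introduction and physical setting}

The subject of this paper is the long-time behavior of the acoustic system
\begin{equation}\label{acoustics}
p_t+K(x)u_x=0,\qquad u_t+\frac{1}{\rho(x)}p_x=0,\qquad x\in\Real,\quad t\ge0 .
\end{equation}
The coefficients are measurable and lie between positive constants. The speed $c=\sqrt{K/\rho}$ determines travel times. Reflection is caused by the impedance $Z=\sqrt{K\rho}$, and we measure its strength by
\[
V=\tfrac12\,(\text{total variation of }\log Z).
\]
If $Z$ is smooth, then $V=\int|r|\,dx$, where $r=Z'/(2Z)$. If $Z$ increases from $Z_-$ to $Z_+$, then $e^V$ is Green's coefficient $C_G=\sqrt{Z_+/Z_-}$.

George, Ketcheson and LeVeque \cite{GKL} expand the solution in a series whose $m$th term collects the paths with $m$ turning points. This is a time-domain counterpart of Bremmer's series \cite{Bremmer}. They prove that it converges at every finite time. For a step entering a monotone medium they also find the limit of each term as $t\to\infty$. These limits are summable only if $V<\pi/2$, that is, only for contrasts below $e^\pi$. Finally, they observe that a non-monotone impedance can lift the transmitted step above $C_G$. Three questions remain. Is the amplitude bounded for all time in terms of $V$ alone? Can a fixed number of reflections give a prescribed accuracy for all time when the contrast is large? Is $C_G$ an upper bound in monotone media?

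The threshold $\pi/2$ is a real obstacle. It appears for time-harmonic waves in the work of Atkinson \cite{Atkinson}. The closest earlier result for \eqref{acoustics} is that of Beli, Ignat and Zuazua \cite{BIZ}. They prove an $L^1$ bound on the response for $V<\pi/2$, and they show that beyond this value no such bound can depend on $V$ alone. Thus the total variation of the solution cannot be controlled. Estimates that do hold for large $V$ are of other kinds:
\begin{itemize}
\item Summing over paths in absolute value gives bounds that grow exponentially in time, as in the work of Temple and Young \cite{TY}.
\item Frequency-uniform resolvent bounds, such as those of Burq and Planchon \cite{BP}, bound the contribution of each dyadic frequency band of a step by a constant. However, there are infinitely many bands.
\item Wiener's lemma applies to an individual smooth medium but gives no control of the constant \cite{Nikolski}. For general measures the lemma is false \cite{WP}.
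\end{itemize}

We show that the answers to the three questions are yes, yes and no. Let $U=(p,Z_0u)$, where $Z_0$ is any value of $Z$. Write $\|\cdot\|_{(q)}$ for the supremum plus the $q$-variation, so that $q=1$ is the usual $BV$ norm. Our main result, Theorem \ref{thm:acoustics}, is that for every $V<\infty$ and all $t\ge0$,
\begin{equation}\label{main}
\|U(\cdot,t)\|_{L^\infty}\le Ce^{CV}\|U_0\|_{(2)},
\qquad
\|U(\cdot,t)\|_{(2)}\le Ce^{CV}\|U_0\|_{(1)},
\end{equation}
with an absolute constant $C$. The impedance may have jumps and a singular continuous part. The exponent $2$ is optimal in both inequalities (Theorem \ref{thm:sharp}), and Green's law shows that exponential dependence on $V$ is necessary. The same bounds hold for systems (Theorem \ref{thm:systems}) and yield a uniformly convergent form of the path series (Theorem \ref{thm:series}). Theorem \ref{thm:green} answers the third question.

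The proof reduces to dividing by the Fourier transform of a measure. We write the required multiplier as an average of bounded trigonometric polynomials, each involving only a few delays. A polynomial with few delays is active on only a few frequency scales, however widely the delays differ in size, and so the sum over bands becomes finite. The averaging is borrowed from randomized simulation of quantum evolutions \cite{Campbell,WBC}. The count of scales comes from the classical bound on the weights of a threshold function \cite{MTT,FT}. To our knowledge, the resulting inversion theorem (Theorem \ref{thm:inversion}) is new.

\subsection{Variation norms}

For $1\le q<\infty$ and $f$ defined on an ordered subset of $\Real$, let
\[
\var_qf=\sup_{t_0<\dots<t_m}\Big(\sum_{l=1}^m|f(t_l)-f(t_{l-1})|^q\Big)^{1/q},
\qquad \|f\|_{(q)}=\sup|f|+\var_qf .
\]
For a function defined almost everywhere we use the best representative. Note that $\|f\|_{(2)}\le\|f\|_{(1)}$. We need the following elementary facts.
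\begin{enumerate}
\item[(i)] A monotone change of variable does not increase $\|f\|_{(q)}$.
\item[(ii)] We have $\|fg\|_{(q)}\le\|f\|_{(q)}\|g\|_{(q)}$. For disjoint intervals $I_l$ we have $\|\sum b_l\one_{I_l}\|_{(q)}\le3(\sum|b_l|^q)^{1/q}$.
\item[(iii)] Minkowski's integral inequality holds. In particular $\|\nu*f\|_{(q)}\le\|\nu\|\,\|f\|_{(q)}$, where $\|\nu\|$ is the total mass of $|\nu|$.
\item[(iv)] If $f_l\to f$ weakly in $L^2_{\rm loc}$, then $\|f\|_{(q)}\le\liminf\|f_l\|_{(q)}$. To see this, mollify, pass to the limit pointwise, and remove the mollifier at the Lebesgue points of $f$.
\end{enumerate}

\subsection{Characteristic form and the path series}

For Lipschitz $Z$, put $p=\sqrt Z\,(F+G)$ and $u=(F-G)/\sqrt Z$. Then \eqref{acoustics} becomes
\begin{equation}\label{FG}
c^{-1}F_t+F_x=-rG,\qquad -c^{-1}G_t+G_x=-rF .
\end{equation}
This is the case $n=2$ of the system
\begin{equation}\label{system}
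\Lambda(x)^{-1}w_t+w_x=B(x)w,\qquad w(\cdot,0)=w_0,\qquad w\in\Comp^n .
\end{equation}
Throughout, $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ is real and measurable. Each $\lambda_j$ has constant sign, and $|\lambda_j|$ lies between positive constants. With $\Sigma=\sgn\Lambda$, we assume that $B$ is bounded and that
\begin{equation}\label{structure}
\Sigma B+B^*\Sigma=0,\qquad V:=\int_\Real\max_j\sum_i|B_{ij}(x)|\,dx<\infty .
\end{equation}
The first condition makes the evolution unitary for the energy $\int w^*|\Lambda|^{-1}w\,dx$. Solutions with bounded data are then defined through the finite speed of propagation.

\begin{remark}
Consider a symmetric system $E(x)U_t+JU_x=0$, with $E>0$ and with $J$ constant and invertible. Suppose that a Lipschitz matrix $Y(x)$ satisfies $Y^TJY=\Sigma$ and $Y^TEY=|\Lambda|^{-1}$. Then $U=Yw$ gives \eqref{system} with $B=-Y^{-1}Y'$, and the first condition in \eqref{structure} holds automatically.
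\end{remark}

Let $w^{(0)}$ solve \eqref{system} with $B=0$. For $m\ge1$ let
\begin{equation}\label{terms}
\Lambda^{-1}w^{(m)}_t+w^{(m)}_x=Bw^{(m-1)},\qquad w^{(m)}(\cdot,0)=0 .
\end{equation}
If $B$ is replaced by $\varepsilon B$, the solution is $\sum\varepsilon^mw^{(m)}$, with convergence in $L^2_{\rm loc}$ for every $\varepsilon$. For \eqref{FG} with incoming data, $w^{(m)}$ is the term of \cite{GKL} with $m$ turning points, up to the factor $\sqrt Z$.

\section{Dividing by the transform of a measure}

For a finite complex measure $\mu$ on $\Real$, write $\hat\mu(k)=\int e^{-ikt}\,d\mu(t)$ and
\[
\|\mu\|_*=\sup\Big\{\Big|\int f\,d\mu\Big|:\ \|f\|_{(2)}\le1\Big\}.
\]
A function of finite quadratic variation has one-sided limits everywhere, so it is Borel measurable. In this section $C$ denotes an absolute constant.

\subsection{Measures with few delays}

The first lemma replaces real delays by integers without changing the order in which their combinations arrive. It is essentially in \cite{MTT,FT}, and the appendix contains a proof.

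\begin{lemma}\label{lem:order}
For every $\bx\in\Real^d$ there is $\bo\in\Int^d$ with $\max_i|\omega_i|\le2^dd!$ and
\[
\sgn(\bj\cdot\bo)=\sgn(\bj\cdot\bx)\qquad\text{for all }\bj\in\{-2,\dots,2\}^d .
\]
\end{lemma}

\begin{lemma}\label{lem:few}
Let $P(\theta)=\sum_{\bj\in\{-1,0,1\}^d}P_\bj e^{-i\bj\cdot\theta}$ for $\theta\in\Real^d$. For every $\bx\in\Real^d$,
\[
\Big\|\sum_\bj P_\bj\,\delta_{\bj\cdot\bx}\Big\|_*\le Cd\log(2d)\,\sup_{\theta\in\Real^d}|P(\theta)| .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{(2)}\le1$. Take $\bo$ from Lemma \ref{lem:order} and set $N=d\,2^dd!$. The map $\bj\cdot\bo\mapsto\bj\cdot\bx$ is well defined and strictly increasing on a subset of $\Int\cap[-N,N]$. Define $g(\bj\cdot\bo)=f(\bj\cdot\bx)$. Fill in the other integers of $[-N,N]$ by repeating adjacent values, and put $g=0$ outside. By (i) and (ii), $\|g\|_{(2)}\le3$. With $\check g(\theta)=\sum_lg(l)e^{il\theta}$ we have
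\[
\sum_\bj P_\bj f(\bj\cdot\bx)=\sum_\bj P_\bj\,g(\bj\cdot\bo)=\frac1{2\pi}\int_{-\pi}^{\pi}P(\theta\bo)\,\check g(\theta)\,d\theta .
\]
Since $\log(2N)\le Cd\log(2d)$, it suffices to show that $\int_{-\pi}^\pi|\check g|\le C\log(2N)$.

We follow the argument of Bernstein and Zygmund \cite[Chapter VI]{Zygmund}. For an integer $h\ge1$, split $\Int$ into its residue classes modulo $h$. This gives $\sum_l|g(l+h)-g(l)|^2\le9h$, and Parseval's identity gives
\[
\int_{-\pi}^\pi|e^{ih\theta}-1|^2|\check g|^2\,d\theta\le18\pi h .
\]
The band $\pi/(2h)\le|\theta|\le\pi/h$ has measure $\pi/h$, and on it $|e^{ih\theta}-1|^2\ge2$. By Cauchy--Schwarz, the integral of $|\check g|$ over the band is at most $3\pi$. The bands with $h=1,2,4,\dots$, up to the first power of two that is at least $N$, cover $\pi/(2N)\le|\theta|\le\pi$. On the remaining interval we use $|\check g|\le2N+1$.
\end{proof}

\subsection{Averaging over the delays}

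Let $H(A)=(1+A)^2\log(2+A)$. The total mass of the measure in the next lemma can be exponentially large in $\|\mu\|$, but its norm $\|\cdot\|_*$ grows only polynomially.

\begin{lemma}\label{lem:exp}
For every finite measure $\mu$, the function $\exp(i\re\hat\mu)$ is the transform of a finite measure $E_\mu$, and $\|E_\mu\|_*\le CH(\|\mu\|)$.
\end{lemma}

\begin{proof}
Put $A=\|\mu\|$, $m=\lceil(1+A)^2\rceil$ and $\eta=A/m$. Then $\eta\le1$ and $m\eta^2\le1$. Let $\mu^*(I)=\overline{\mu(-I)}$ and $\nu=(\mu+\mu^*)/(2m)$, so that $\hat\nu=m^{-1}\re\hat\mu$ and $\|\nu\|\le\eta$. In the convolution algebra of measures, $E_\mu$ is the $m$th power of
\[
\exp(i\nu)=\delta_0+i\nu+\kappa,\qquad \|\kappa\|\le e^\eta-1-\eta\le\eta^2 .
\]

By polar decomposition, any measure of mass at most $b$ is the expectation of a random atom whose coefficient has modulus at most $b$. Write $\mu/m=\Ex[\alpha\delta_X]$ and $\kappa=\Ex[\beta\delta_Y]$, with $|\alpha|\le\eta$ and $|\beta|\le\eta^2$. Then
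\[
\exp(i\nu)=\Ex\Big[\delta_0+\tfrac i2(\alpha\delta_X+\bar\alpha\delta_{-X})+\beta\delta_Y\Big].
\]
Take $m$ independent copies of the random measure in brackets and convolve them. The result has expectation $E_\mu$, and it has the form in Lemma \ref{lem:few} with $d=2m$, $\bx=(X_1,Y_1,\dots,X_m,Y_m)$ and
\[
P(\theta)=\prod_{l=1}^m\Big(1+i\re(\alpha_le^{-i\theta_{2l-1}})+\beta_le^{-i\theta_{2l}}\Big).
\]
The middle term in each factor is purely imaginary. Hence, for every realization and every $\theta$,
\[
|P(\theta)|\le\big(\sqrt{1+\eta^2}+\eta^2\big)^m\le e^{3m\eta^2/2}\le e^{3/2}.
\]
Given $f$ with $\|f\|_{(2)}\le1$, apply Lemma \ref{lem:few} to each realization and take the expectation. This gives $|\int f\,dE_\mu|\le Cm\log(4m)\le CH(A)$.
\end{proof}

\begin{theorem}\label{thm:inversion}
Let $\mu$ be a finite measure on $\Real$ with $\|\mu\|\le A$ and $|\hat\mu(k)|\ge1/2$ for all real $k$. Let $T$ be the Fourier multiplier $1/\hat\mu$ on $L^2(\Real)$. For compactly supported $f$,
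\[
\|Tf\|_{L^\infty}\le CH(A)\|f\|_{(2)},\qquad \|Tf\|_{(2)}\le CH(A)\|f\|_{(1)} .
\]
\end{theorem}

\begin{proof}
First let $E$ be any finite measure. By (i), $\sup|E*f|\le\|E\|_*\|f\|_{(2)}$.

Next let $S(t)=E((-\infty,t])$. Testing $E$ against the step functions in (ii) and using the duality of $\ell^2$, we get $\sup|S|\le3\|E\|_*$ and $\var_2S\le3\|E\|_*$. If $f$ is right-continuous, compactly supported and of bounded variation, then $E*f=S*df$. So by (iii),
\[
\|E*f\|_{(2)}\le6\|E\|_*\|f\|_{(1)} .
\]

Now fix a smooth function $\chi$ on $\Comp$ that vanishes near $0$ and equals $1$ for $|z|\ge1/2$, and put $\Psi(z)=\chi(z)/z$. We claim that
\[
\Psi(z)=\int_\Comp e^{i\re(\bar\xi z)}\varphi(\xi)\,d\xi,\qquad \int_\Comp(1+|\xi|)^3|\varphi(\xi)|\,d\xi<\infty ,
\]
where $d\xi$ is area measure. The planar Fourier transform of $1/z$ is a function of modulus ${\rm const}/|\xi|$, and $(1-\chi)/z$ is integrable. So $\varphi$ is locally integrable. All derivatives of $\Psi$ of order at least two are integrable, so $\varphi$ decays rapidly. This proves the claim.

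Since $1/\hat\mu=\Psi(\hat\mu)$, we have
\[
Tf=\int_\Comp\varphi(\xi)\,(E_{\bar\xi\mu}*f)\,d\xi .
\]
The integral converges in $L^2$ because each $E_{\bar\xi\mu}$ acts unitarily. By Lemma \ref{lem:exp},
\[
\|E_{\bar\xi\mu}\|_*\le CH(|\xi|A)\le C(1+|\xi|)^3H(A).
\]
So the integral also converges absolutely at every point, and both estimates follow from (iii).
\end{proof}

\begin{remark}
The same proof applies to $\Psi(\hat\mu)$ for any smooth $\Psi$, after a cutoff outside the range of $\hat\mu$. No analyticity is needed, and $\mu$ may have a singular continuous part.
\end{remark}

\section{General solution by integrating over sideways paths}

From now on $C$ may depend on $n$, but on nothing else. We use the familiar device of treating $x$ as the evolution variable. Paths that move monotonically in $x$, and forward or backward in time, can be summed absolutely for every $V$. All of the cancellation between physical paths is then contained in one determinant.

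\subsection{Sideways paths}

Suppose that $B$ and $w_0$ vanish outside $[0,X]$ and that $\|w_0\|_{(2)}<\infty$. A tilde denotes the two-sided Laplace transform in $t$. For $0\le y\le x\le X$, let $\Phi(x,y;s)$ solve
\[
\Phi_x=(B-s\Lambda^{-1})\Phi,\qquad\Phi(y,y;s)=I .
\]

\begin{lemma}\label{lem:sideways}
The following statements hold without the first condition in \eqref{structure}.
\begin{enumerate}
\item[(a)] The entries of $\Phi(x,y;\cdot)$ are Laplace transforms of measures supported in a fixed bounded interval. The masses in each column add up to at most $e^V$.
\item[(b)] Let $(\Phi v)(x,\cdot)$ be the convolution of $v:\Real\to\Comp^n$ with the measures belonging to $\Phi(x,0;\cdot)$. Then $\sup|\Phi v|\le Ce^V\sup|v|$, and $\|(\Phi v)(\cdot,t)\|_{(2)}\le Ce^V\|v\|_{(2)}$ for every $t$.
\item[(c)] There is a function $W$ on $[0,X]\times\Real$, vanishing for large $|t|$, such that
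\[
\widetilde W(x,s)=\int_0^x\Phi(x,y;s)\Lambda(y)^{-1}w_0(y)\,dy .
\]
For $q=1,2$ and all $x,t$, it satisfies $\|W(x,\cdot)\|_{(q)}+\|W(\cdot,t)\|_{(q)}\le Ce^V\|w_0\|_{(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_j(x)=\int_0^xdy/\lambda_j(y)$. This is a monotone bijection of $\Real$. A sideways path consists of indices $j=i_0,i_1,\dots,i_m=i$ and points $x_1<\dots<x_m$. Its weight is $\prod_lB_{i_li_{l-1}}(x_l)\,dx_l$. Iterating Duhamel's formula shows that $\Phi_{ij}(x,y;s)$ is the sum, over all such paths with $y<x_1$ and $x_m<x$, of the weight times
\[
\exp\big(-s[\tau_i(x)-\tau_j(y)+\theta]\big),\qquad
\theta=\sum_{l=1}^m\big(\tau_{i_{l-1}}(x_l)-\tau_{i_l}(x_l)\big).
\]
The number $\theta$ does not depend on $x$ or $y$. The full delay in square brackets is at most $X/\inf|\lambda_j|$ in modulus, the infimum being over all speeds. For fixed $j$, the paths with $m$ points have total absolute weight at most $V^m/m!$. This proves (a).

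A path contributes to $(\Phi v)_i$ its weight times
\[
\one_{\{x>x_m\}}\,v_j(t-\tau_i(x)-\theta),
\]
the indicator being absent for $m=0$. Properties (i)--(iii) now give (b).

For (c), integrate first in $y$ and use $\tau_j(y)$ as the variable. A path with $m\ge1$ contributes to $W_i$ its weight times
\[
\sgn(\lambda_j)\,\one_{\{x>x_m\}}\,\big(w_{0,j}\one_{[0,x_1]}\big)\big(\tau_j^{-1}(\tau_i(x)+\theta-t)\big).
\]
A path with $m=0$ contributes
\[
\sgn(\lambda_j)\,\one_{\{t\,\sgn\lambda_j\ge0\}}\,w_{0,j}\big(\tau_j^{-1}(\tau_j(x)-t)\big).
\]
As a function of either $x$ or $t$, each expression has norm at most $9\|w_0\|_{(q)}$, by (i) and (ii). Summing with (iii) gives (c).
\end{proof}

\subsection{Bounds for all time}

\begin{theorem}\label{thm:systems}
Under \eqref{structure}, the solution of \eqref{system} satisfies, for all $t\ge0$,
\[
\|w(\cdot,t)\|_{L^\infty}\le Ce^{CV}\|w_0\|_{(2)},\qquad
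\|w(\cdot,t)\|_{(2)}\le Ce^{CV}\|w_0\|_{(1)} .
\]
\end{theorem}

\begin{proof}
The solution on a bounded rectangle is unchanged if $w_0$ and $B$ are set to zero outside a large interval. By (ii), this multiplies the norms of $w_0$ by at most $3$. After a translation we may assume that both vanish outside $[0,X]$. It suffices to estimate $w$ on $[0,X]\times[0,\infty)$ with constants independent of $X$.

Extend $w$ by zero to $t<0$. For $\re s>0$, its transform is a square-integrable solution of
\[
\widetilde w_x=(B-s\Lambda^{-1})\widetilde w+\Lambda^{-1}w_0 .
\]
Let $\Pi_\pm$ project onto the components with positive and negative speed. Outside $[0,X]$ the $j$th component of $\widetilde w$ is a multiple of $e^{-s\tau_j(x)}$. Square integrability therefore forces $\Pi_+\widetilde w(0,s)=0$ and $\Pi_-\widetilde w(X,s)=0$. Writing $\widetilde v(s)=\widetilde w(0,s)$, we obtain
\begin{equation}\label{laplace}
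\widetilde w(x,s)=\widetilde W(x,s)+\Phi(x,0;s)\widetilde v(s),\qquad
a(s)\widetilde v(s)=-\Pi_-\widetilde W(X,s),
\end{equation}
where $a(s)$ is the restriction of $\Pi_-\Phi(X,0;s)$ to the range of $\Pi_-$. If $\Pi_-=0$, then $w=W$ and Lemma \ref{lem:sideways} finishes the proof. Assume that $\Pi_-\ne0$.

Let $\re s\ge0$, let $e$ lie in the range of $\Pi_-$, and put $y(x)=\Phi(x,0;s)e$. By \eqref{structure},
\[
(y^*\Sigma y)_x=-2(\re s)\,y^*|\Lambda|^{-1}y\le0 .
\]
Hence $|\Pi_+y(X)|^2-|a(s)e|^2\le-|e|^2$, and so $|a(s)e|\ge|e|$. It follows that $D=\det a$ satisfies
\begin{equation}\label{lower}
|D(s)|\ge1\qquad\text{for }\re s\ge0 .
\end{equation}

By Lemma \ref{lem:sideways}(a), $D$ and the entries of $\adj a$ are transforms of compactly supported measures of mass at most $e^{nV}$. So $\widetilde v=\widetilde h/D$, where
\[
\widetilde h(s)=-\adj a(s)\,\Pi_-\widetilde W(X,s).
\]
By Lemma \ref{lem:sideways}(c) and (iii), $h$ has compact support, and $\|h\|_{(q)}\le Ce^{CV}\|w_0\|_{(q)}$ for $q=1,2$.

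Put $s=\sigma+ik$ in \eqref{laplace} and let $\sigma\downarrow0$. The transforms $\widetilde W$ and $\widetilde h$ converge in $L^2$. The factor $\Phi/D$ converges pointwise, and it stays bounded by \eqref{lower}. Plancherel's theorem gives
\begin{equation}\label{representation}
w=W+\Phi(Th)\qquad\text{almost everywhere on }[0,X]\times\Real ,
\end{equation}
where $T$ is the multiplier $1/D(ik)$.

Theorem \ref{thm:inversion}, with $A=e^{nV}$, yields
\[
\|Th\|_{L^\infty}\le Ce^{CV}\|w_0\|_{(2)},\qquad\|Th\|_{(2)}\le Ce^{CV}\|w_0\|_{(1)} .
\]
Parts (b) and (c) of Lemma \ref{lem:sideways} now give the asserted bounds for almost every $t$. They hold for every $t$ by continuity of $t\mapsto w(\cdot,t)$ in $L^2$ and by (iv).
\end{proof}

\begin{theorem}\label{thm:acoustics}
Let $\log Z$ have total variation $2V<\infty$. Every solution of \eqref{acoustics} with data $U_0$ satisfies \eqref{main} for all $t\ge0$, with an absolute constant $C$.
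\end{theorem}

\begin{proof}
Suppose first that $Z$ is Lipschitz. The functions $(Z/Z_0)^{\pm1/2}$ have norm $\|\cdot\|_{(1)}$ at most $e^V(1+V)$. By (ii), the norms of $U$ and of $\sqrt{Z_0}\,(F,G)$ therefore agree up to a factor $Ce^{2V}$. Now apply Theorem \ref{thm:systems} to \eqref{FG}.

In general, let $\log Z_l$ be mollifications of $\log Z$, and set $K_l=cZ_l$ and $\rho_l=Z_l/c$. The variation does not increase, and $|\log(Z_l/Z_0)|\le2V$. So the corresponding solutions obey \eqref{main} uniformly in $l$.

We may again assume that the data have compact support. Write the equations as
\[
(p_l/K_l)_t+(u_l)_x=0,\qquad(\rho_lu_l)_t+(p_l)_x=0 .
\]
Conservation of energy bounds $(p_l,u_l)$ in $L^2$. The equations then make $(p_l/K_l,\rho_lu_l)$ uniformly Lipschitz in time with values in $H^{-1}$. Thus a subsequence converges weakly in $L^2$ for every $t$. The coefficients converge boundedly almost everywhere, so the limit is the unique finite-energy solution of \eqref{acoustics}. The bounds pass to the limit by (iv).
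\end{proof}

\section{Convergence at arbitrary contrast}\label{sec:convergence}

We now sum the series \eqref{terms} uniformly in time. The method is the classical one of re-expanding a power series after a conformal map; compare \cite{Hardy}. What makes it applicable is a bound in the maximum norm for complex values of the coupling $\varepsilon$.

Fix $n$ and $V$, and define
\[
L=4e^{3nV},\qquad b=1-e^{-L},\qquad \psi(\zeta)=-\frac1L\log(1-b\zeta),\qquad R=\frac{1+b}{2b}>1 .
\]
Let $\gamma_{N,m}$ be the sum of the coefficients of $\zeta^0,\dots,\zeta^N$ in $\psi(\zeta)^m$. The coefficients of $\psi$ are nonnegative, with $\psi(0)=0$ and $\psi(1)=1$. Hence $0\le\gamma_{N,m}\le1$, and $\gamma_{N,m}\to1$ as $N\to\infty$.

\begin{theorem}\label{thm:series}
For every system \eqref{system} that satisfies \eqref{structure} with variation at most $V$, and for every $N\ge0$,
\[
\Big\|w-\sum_{m=0}^N\gamma_{N,m}w^{(m)}\Big\|_{L^\infty(\Real\times[0,\infty))}
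\le\frac{Ce^{CV}}{R-1}\,R^{-N}\,\|w_0\|_{(2)} .
\]
\end{theorem}

\begin{proof}
Reduce to the interval $[0,X]$ as before. The reduction applies equally to each $w^{(m)}$. Replace $B$ by $\varepsilon B$, and let $D(ik;\varepsilon)$ be the resulting determinant. It is entire in $\varepsilon$ and bounded by $e^{n|\varepsilon|V}$. Cauchy's estimate gives $|\partial_\varepsilon D|\le e^{3nV}$ for $|\varepsilon|\le2$. For real $\varepsilon$, \eqref{lower} holds. Therefore $|D(ik;\varepsilon)|\ge1/2$ for all real $k$ and all $\varepsilon$ in
\[
\Omega=\{\varepsilon\in\Comp:\operatorname{dist}(\varepsilon,[0,1])<2/L\}.
\]

For $\varepsilon\in\Omega$, define $w_\varepsilon$ to be the right-hand side of \eqref{representation}. By its Fourier representation, it is analytic in $\varepsilon$ with values in $L^2([0,X]\times\Real)$. Lemma \ref{lem:sideways} and Theorem \ref{thm:inversion} apply to complex $\varepsilon$, and they give
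\[
\|w_\varepsilon\|_{L^\infty}\le M:=Ce^{CV}\|w_0\|_{(2)},\qquad\varepsilon\in\Omega .
\]
For real $\varepsilon$, the function $w_\varepsilon$ is the solution with coupling $\varepsilon B$. So $w_1=w$, and for $t>0$ the Taylor coefficients of $w_\varepsilon$ at $\varepsilon=0$ are the $w^{(m)}$.

If $|\zeta|<R$, then $e^{-L}/2<|1-b\zeta|<2$ and $|\arg(1-b\zeta)|<\pi/2$. The distance from $\psi(\zeta)$ to $[0,1]$ is therefore less than $L^{-1}\sqrt{\log^22+\pi^2/4}<2/L$. Thus $\zeta\mapsto w_{\psi(\zeta)}$ is analytic in $|\zeta|<R$ and bounded by $M$ in $L^\infty$. By Cauchy's formula, its $j$th Taylor coefficient has $L^\infty$ norm at most $MR^{-j}$.

At $\zeta=1$ the Taylor series sums to $w$, and its $N$th partial sum is $\sum_m\gamma_{N,m}w^{(m)}$. The tail is at most $MR^{-N}/(R-1)$.
\end{proof}

\section{Examples}

In this section $c=1$, $Z_-=1$, and $Z$ is nondecreasing and constant outside an interval $[0,x_+]$. The incident wave comes from $x<0$. A jump of $Z$ by the factor $(1+b)/(1-b)$ adds $\artanh b$ to $V$. In the variables $F,G$ it has reflection coefficient $b$ from the left, reflection coefficient $-b$ from the right, and transmission coefficient $\sqrt{1-b^2}$.

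\subsection{The exponent two is optimal}

\begin{theorem}\label{thm:sharp}
Let $1<q<2$ and $q'=q/(q-1)$. There is $V<\infty$ such that, among nondecreasing piecewise-constant impedances with $\frac12\log Z_+\le V$,
\begin{enumerate}
\item[(a)] $\sup_t\var_qp(\cdot,t)$ is unbounded when the incident wave is the unit step;
\item[(b)] $\|p\|_{L^\infty}$ is unbounded when the incident waves satisfy $\|p_0\|_{(q')}\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take interfaces numbered $0,\dots,N+1$. The outer two have reflection coefficient $b$, and the other $N$ have reflection coefficient $\beta=\kappa/N$, where $0<\kappa<1/2$. The variation is then at most $2\artanh b+2\kappa$, for every $N$. Let the round-trip times $d_1,\dots,d_{N+1}$ of the layers be rationally independent, and put $z_j=e^{-sd_j}$.

We first derive the product formula for the arrivals, which is of the kind found by Gibson \cite{Gibson}. Let $\mathcal T_j$ and $\mathcal R_j$ be the transmission and reflection functions of the interfaces $j,\dots,N+1$, with the direct travel time removed. Let $b_j$ be the coefficient of interface $j$, and put $\zeta=z_{j+1}\mathcal R_{j+1}$. Summing the reverberations behind interface $j$ gives
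\[
\mathcal T_j=\frac{\sqrt{1-b_j^2}}{1+b_j\zeta}\,\mathcal T_{j+1},\qquad
\mathcal R_j=\frac{b_j+\zeta}{1+b_j\zeta}.
\]
Let $M_b(k,l)$ be the coefficient of $\zeta^l$ in $\sqrt{1-b^2}\,(b+\zeta)^k(1+b\zeta)^{-k-1}$. Then
\[
\mathcal T_j\mathcal R_j^k=\sum_lM_{b_j}(k,l)\,z_{j+1}^l\,\mathcal T_{j+1}\mathcal R_{j+1}^l .
\]
By iteration, the coefficient of $z_1^{k_1}\cdots z_{N+1}^{k_{N+1}}$ in $\mathcal T_0$ is
\begin{equation}\label{arrival}
(1-b^2)(-b)^{k_1}b^{k_{N+1}}\prod_{j=1}^NM_\beta(k_j,k_{j+1}).
\end{equation}
This is the amplitude of the arrival at time $\sum k_jd_j$. Different multi-indices give different times.

Keep only the $2^N$ multi-indices with $k_1=N$ and $k_{j+1}\in\{k_j,k_j+1\}$. For these, $N\le k_j\le2N$, so $\kappa\le(k_j+1)\beta\le3\kappa$. The binomial theorem gives, for such $k$,
\begin{align*}
M_\beta(k,k)&=\sqrt{1-\beta^2}\sum_{i\ge0}\binom ki\binom{k+i}{i}(-\beta^2)^i=1+O(\kappa^2),\\
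M_\beta(k,k+1)&=-\beta\sqrt{1-\beta^2}\sum_{i\ge0}\binom ki\binom{k+i+1}{i+1}(-\beta^2)^i=-(k+1)\beta\,\big(1+O(\kappa^2)\big).
\end{align*}
The error terms are uniform in $N$ for small $\kappa$, because $\binom ki\le k^i$ and $\binom{k+i}{i}\le(k+1)^i$. Denote the selected amplitudes \eqref{arrival} by $\alpha_l$. For small $\kappa$ we obtain
\[
\sum_l|\alpha_l|^q\ge(1-b^2)^q\Big[b^{3q}\big((1-C\kappa^2)^q+(\kappa/2)^q\big)\Big]^N .
\]
Since $q<2$, we can fix $\kappa$ so small that $(1-C\kappa^2)^q+(\kappa/2)^q>1$. Then fix $b<1$ so close to $1$ that the square bracket exceeds $1$. With these choices $\|\alpha\|_{\ell^q}\to\infty$ as $N\to\infty$.

At late times the transmitted step has jumps $C_G\alpha_l$, and $C_G\ge1$. This proves (a).

For (b), let $t_l$ be the selected arrival times and take $t_*>\max t_l$. Send in narrow rectangular pulses at the times $t_*-t_l$, with heights $\sgn(\alpha_l)(|\alpha_l|/\|\alpha\|_{\ell^q})^{q-1}$. By (ii), $\|p_0\|_{(q')}\le3$. There are only finitely many arrivals in any bounded time interval. So if the pulses are narrow enough, the transmitted pressure equals $C_G\|\alpha\|_{\ell^q}$ on a short interval around $t_*$.
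\end{proof}

\subsection{Green's coefficient is not an upper bound}

For smooth $Z$ and an incident unit step, let $S(t)=p(x_+,x_++t)/C_G$. This is the normalized transmitted wave, with time measured from its first arrival. It is continuous on $[0,\infty)$, and Green's law says that $S(0)=1$; see \cite{GKL}.

As $s\downarrow0$, the Abel mean $s\int_0^\infty e^{-st}S\,dt$ tends to the normalized zero-frequency transmission coefficient $2\sqrt{Z_+}/(1+Z_+)>0$. Hence $S$ is positive at arbitrarily large times.

\begin{theorem}\label{thm:green}
Over all smooth nondecreasing impedances and all $t>0$,
\[
\sup S(t)\ge\frac4e>1,\qquad\inf S(t)\le-2 .
\]
\end{theorem}

\begin{proof}
Denote the supremum by $S^+$ and the infimum by $-S^-$. Start from any such medium, with response $S$, and fix $\lambda,d>0$. Far to its right, place $N$ equal upward jumps with reflection coefficient $b=\sqrt{\lambda/N}$ and spacing $d/2$.

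The direct path through these jumps has amplitude $\alpha_0=(1-b^2)^{N/2}$. There are $N-1$ paths with delay $d$, and their total amplitude is $\alpha_1=-(N-1)b^2\alpha_0$. All other paths are delayed by at least $2d$. If the gap between the two parts of the medium is wider than $d$, echoes across it also arrive later than $2d$. So the combined response at time $d+t$ is
\[
\alpha_0S(d+t)+\alpha_1S(t),\qquad0<t<d .
\]

Mollifying $\log Z$ produces smooth nondecreasing media. Their responses converge weakly to this one, as in the proof of Theorem \ref{thm:acoustics}. The last expression is continuous in $t$, so it lies in $[-S^-,S^+]$. Letting $N\to\infty$, we find
\begin{equation}\label{comb}
-S^-\le e^{-\lambda/2}\big(S(d+t)-\lambda S(t)\big)\le S^+,\qquad0\le t<d .
\end{equation}

Take $t=0$ and optimize over the medium and over $d$. This gives $S^-\ge e^{-\lambda/2}(S^-+\lambda)$ for all $\lambda>0$. If $S^-<2$, that inequality fails for small $\lambda$. Hence $S^-\ge2$.

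Next, given $\eta>0$, choose a medium and a time $t$ with $S(t)<-2+\eta$. Choose $d>t$ with $S(d+t)>0$. Then \eqref{comb} with $\lambda=2$ gives $S^+\ge2(2-\eta)/e$. Let $\eta\to0$.
\end{proof}

\section{Conclusions}

At large contrast, multiple reflections can make the total variation of a wave arbitrarily large. They cannot do the same to its amplitude or to its quadratic variation. For data of bounded variation, both are controlled for all time by the variation of $\log Z$ alone. The contrast $e^\pi$ therefore limits absolute summation over paths, but not their use in approximating the solution. At any contrast, the number of reflections needed for a given accuracy is independent of time and grows only logarithmically with the reciprocal of the tolerance.

The results have the following limitations.
\begin{itemize}
\item The rate in Theorem \ref{thm:series} is poor, since $R-1$ is doubly exponentially small in $V$. We do not propose these weights for computation.
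\item We have not determined the best constant in the exponent of \eqref{main}.
\item Theorem \ref{thm:green} does not decide whether the transmitted step in a monotone medium is bounded by some absolute multiple of $C_G$.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:order}}

\begin{proof}
Consider the polyhedron of all $\by\in\Real^d$ such that, for every $\bj\in\{-2,\dots,2\}^d$,
\[
\bj\cdot\by\ge1\quad\text{if }\bj\cdot\bx>0,\qquad\qquad
\bj\cdot\by=0\quad\text{if }\bj\cdot\bx=0 .
\]
It contains a large positive multiple of $\bx$. The constraints coming from plus and minus the unit vectors either fix each coordinate or bound it on one side. So the polyhedron contains no line, and hence has a vertex $\by$.

This vertex solves $d$ independent equations $\bj\cdot\by=e_\bj$, with $e_\bj\in\{0,1\}$. By Cramer's rule, $y_i=\Delta_i/\Delta$, where $\Delta\ne0$ and the $\Delta_i$ are determinants of integer matrices with entries of modulus at most $2$. Thus $|\Delta_i|\le2^dd!$, and $\bo=|\Delta|\by$ is an integer vector of the required size. It has the right signs when $\bj\cdot\bx\ge0$. The remaining case follows on replacing $\bj$ by $-\bj$.
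\end{proof}

\end{document}
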